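\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\hl}{\hat\ell}

\title{Optimal Semi-Bandit Regret on Every Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{matroid semi-bandit}, a learner repeatedly picks a basis of a matroid of rank $m$ on $d$ elements, and sees the losses of the picked elements only. The known adversarial regret bound $O(\sqrt{mdT})$ is tight for some matroids and polynomially loose for others. Zimmert, Luo and Wei (2019) asked for algorithms that are optimal on the \emph{given} action set, against both adversarial and stochastic losses. We answer their question for matroids, up to universal constants.

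We show that the minimax regret of every matroid $M$ is $\Theta(\kappa(M)\sqrt T)$ for $T\ge d$, where $\kappa(M)$ is an explicit function of the minimum-norm point of the base polytope. A single follow-the-perturbed-leader algorithm, with no tuning, attains this rate on all matroids. On stochastic losses with a unique optimal basis, it also attains the optimal gap-dependent logarithmic rate. It makes $O(m\log d)$ rank queries per round in expectation.

The analysis rests on an aging inequality for the time at which an element becomes spanned, which follows from the convexity of the perturbation's \emph{cumulative hazard rate}.
\end{abstract}

\section{Introduction}

The adversarial bandit problem with $d$ arms and $T$ rounds has minimax regret $\Theta(\sqrt{dT})$ \cite{ACFS,AB}. In its \emph{semi-bandit} generalization, each action is a set of $m$ arms, and the learner observes the loss of every arm in the set it plays. Audibert, Bubeck and Lugosi \cite{ABL} proved a regret bound of $O(\sqrt{mdT})$ for all action sets, and exhibited an action set on which it cannot be improved.

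A learner, however, faces one particular action set. Consider an operator who must choose a spanning tree of a network every day. If the network is a ring on $n$ nodes, she only decides which link to leave out, and her optimal regret is $\Theta(\sqrt{T\log n})$. The general bound promises only $O(n\sqrt T)$. A typical network has both dense and sparse parts, and the two numbers $m$ and $d$ do not describe its difficulty.

We study the case where the actions are the bases of a matroid $M$ \cite{KWAEE}. In round $t$, the environment chooses losses $\ell_t\in[0,1]^d$, possibly depending on earlier rounds, while the learner chooses a basis $B_t$. The learner then sees $\ell_{t,i}$ for $i\in B_t$. Writing $v(S)=\sum_{i\in S}v_i$, its (pseudo-)regret is
\begin{equation}\label{eq:regret}
\Reg_T=\max_{B}\ \E\sum_{t=1}^T\bigl(\ell_t(B_t)-\ell_t(B)\bigr).
\end{equation}
The \emph{minimax regret} $\mathcal R_T(M)$ is the infimum over learners of the supremum over environments of \eqref{eq:regret}.

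Zimmert, Luo and Wei \cite{ZLW} determined the minimax regret of two action sets: all subsets, and all subsets of size $m$. They left open the instance-optimal adversarial regret of other action sets, and whether it is compatible with optimal stochastic regret. For matroids, the questions are:

\begin{center}\em
Which property of $M$ determines its minimax regret?

Can one efficient algorithm attain this regret on every matroid,\\ while remaining optimal on stochastic losses?
\end{center}

\subsection{Overview of our Contributions and Techniques}

\paragraph{The Minimax Regret.}
Loops are never played and coloops are always played, so we assume that $M$ has neither. Let $P$ be the convex hull of the indicator vectors of the bases, and let $x$ be the point of $P$ of minimum Euclidean norm. Define
\[
\kappa=\kappa(M)=\sum_{i=1}^d g(x_i),\qquad
g(q)=\begin{cases}\sqrt q, & q\le 1/2,\\[2pt] (1-q)\sqrt{2\log_2\frac1{1-q}}, & q\ge 1/2,\end{cases}
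\]
with $g(1)=0$. The first branch is the price of exploring an element that can rarely be played. The second is the full-information price of deciding when to omit an element that can rarely be omitted.

\begin{theorem}\label{thm:minimax}
For every matroid $M$ and every $T\ge d$,
\[
\tfrac1{600}\,\kappa(M)\sqrt T\ \le\ \mathcal R_T(M)\ \le\ 200\,\kappa(M)\sqrt T .
\]
Algorithm~1 attains the upper bound for all $T\ge1$.
\end{theorem}

We always have $\kappa\le\sqrt{md}$, and the gap can be polynomial even when $m\le d/2$ (Section~\ref{sec:special}). Algorithm~1 does not compute $x$ or $\kappa$, and it does not know $T$.

\paragraph{Stochastic Losses.}
Suppose that the vectors $\ell_t$ are i.i.d.\ with mean $\mu$, and that a unique basis $B^*$ minimizes $\mu(B)$. For $i\notin B^*$, let $C_i\subseteq B^*$ be the set such that $C_i\cup\{i\}$ is a circuit. Put $\Delta_i=\mu_i-\max_{j\in C_i}\mu_j>0$ and $\Delta=\min_{i\notin B^*}\Delta_i$.

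\begin{theorem}\label{thm:stochastic}
In this setting, Algorithm~1 satisfies
\[
\Reg_T=O\Bigl(\sum_{i\notin B^*}\frac{1+\ln T}{\Delta_i}+\frac{\kappa^2}{\Delta}\Bigr),
\]
with a universal implied constant.
\end{theorem}

The leading term is optimal on every matroid. Indeed, for independent Bernoulli losses with distinct means in $[1/4,3/4]$, any algorithm that has subpolynomial regret on all such Bernoulli instances satisfies $\liminf_T\Reg_T/\ln T=\Omega(\sum_{i\notin B^*}1/\Delta_i)$ \cite{TP}.

\paragraph{Hazard Rate.}
Algorithm~1 is an instance of follow-the-perturbed-leader (FTPL). It adds independent noise to its rescaled loss estimates and plays the cheapest basis. Our noise is
\[
Z=\sqrt\xi-1/\sqrt\xi,\qquad \xi\sim\mathrm{Exp}(1).
\]
Its polynomial left tail produces the first branch of $g$, and its Gaussian-type right tail produces the second.

The main task is to bound the sensitivity of the selection probabilities, which have no useful closed form on a general matroid. We use the fact that the cumulative hazard rate of $Z$ is convex. Given that element $i$ is selected, its variable $\xi_i$ turns out to be stochastically smaller than the time at which i.i.d.\ exponential clocks on the better-ranked elements span $i$ (Lemma~\ref{lem:aging}). This comparison removes the loss estimates from the problem. What remains is a rank count, which the point $x$ controls.

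\paragraph{Computation.}
FTPL must estimate the reciprocals of its selection probabilities. The usual method is geometric resampling, for which the general bound is $d$ runs of the greedy algorithm per round \cite{NB}. Our comparison identifies a small region in which it suffices to resample.

\begin{theorem}\label{thm:time}
In expectation, a round of Algorithm~1 makes $O(m\log d)$ rank queries and $O(md\log d)$ other real-arithmetic operations.
\end{theorem}

\subsection{Related Work}

Algorithms that are good for both adversarial and stochastic losses are called \emph{best-of-both-worlds} algorithms. For semi-bandits, they have been obtained by regularization \cite{WL,ZLW,Ito,TIH}, which solves a convex program over $P$ in each round. The regularizer of \cite{ZLW} combines Tsallis and Shannon entropies, and the two tails of our noise play the roles of those two terms. Their bound depends on the action set and on a tuning parameter. For $m$-sets they show that it is tight, using the lower bounds of \cite{LKLS,KWK}. Our proof of Theorem~\ref{thm:stochastic} uses the self-bounding technique of \cite{WL,ZS}.

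FTPL goes back to Hannan \cite{Hannan} and to Kalai and Vempala \cite{KV}. Abernethy, Lee and Tewari \cite{ALT} introduced hazard rates into its analysis for bandits. Honda, Ito and Tsuchiya \cite{HIT} proved a best-of-both-worlds guarantee for Fr\'echet noise in rank one, and Lee et al.\ \cite{LHIO} treated asymmetric two-sided noise. Zhan et al.\ \cite{ZXSZ} and Chen et al.\ \cite{CLKH} extended the Fr\'echet analysis to $m$-sets. The latter work has additive stochastic term $O(m^3d/\Delta)$, where ours is at most $O(md/\Delta)$. It also speeds up resampling for $m$-sets by conditioning, an idea from \cite{CLH} that we use as well.

The closest work is by Chen and Honda \cite{CH}. They show that FTPL with Fr\'echet or Pareto noise and geometric resampling has $O(\sqrt{mdT})$ adversarial regret and gap-dependent logarithmic stochastic regret on all matroids. Thus a best-of-both-worlds FTPL for matroids was already known. We replace $\sqrt{md}$ by $\kappa(M)$, prove a matching lower bound for each matroid, and give a cheaper estimator.

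The minimum-norm base and its level sets were studied by Fujishige \cite{Fuj}. Lemma~\ref{lem:aging} is a variant of the ``new better than used'' property of coherent systems in reliability theory \cite{BP}. The count in Lemma~\ref{lem:count} is familiar from matroid sampling \cite{Karger}.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects facts about the minimum-norm base and the noise. Section~\ref{sec:adv} presents the algorithm and proves Theorems~\ref{thm:minimax} and~\ref{thm:time}. Section~\ref{sec:sto} proves Theorem~\ref{thm:stochastic}, and Section~\ref{sec:conclusion} lists open problems. The proofs of two elementary observations are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

The ground set is $[d]$ and the rank function is $r$. Every $y\in P$ satisfies $y(S)\le r(S)$ for all $S$, and $y([d])=m$. We write $G(y)=\sum_i g(y_i)$. The function $g$ is concave, since its two branches are concave, agree at $1/2$, and are increasing and decreasing respectively. Moreover, $g(q)\le\sqrt q$ for all $q$, and $g(q)\ge1-q$ for $q\ge1/2$.

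\paragraph{Minimum-Norm Base.}
The following facts are standard consequences of the greedy algorithm.

\begin{observation}\label{obs:base}
\leavevmode
\begin{enumerate}
\item[(a)] Every set of the form $S=\{i:x_i\le q\}$ satisfies $x(S)=r(S)$.
\item[(b)] If $b$ is nonincreasing and $y\in P$, then $\sum_i b(x_i)y_i\le\sum_i b(x_i)x_i$. Also, $G(y)\le\kappa$.
\item[(c)] The minimum-norm base of the dual matroid is $\one-x$. We have $1/d\le x_i\le1-1/d$ and $\log_2d\le\kappa^2\le md$.
\end{enumerate}
\end{observation}

\paragraph{Hazard Rate of the Noise.}
Let $\rho(s)=\sqrt s-1/\sqrt s$, so that $Z=\rho(\xi)$, and let $H=\rho^{-1}:\mathbb R\to(0,\infty)$. Then $\Pr[Z>z]=e^{-H(z)}$, which means that $H$ is the cumulative hazard rate of $Z$. The density of $Z$ at $z$ is $D(H(z))$, where
\[
D(s)=\frac{2s^{3/2}e^{-s}}{1+s}.
\]

\begin{observation}\label{obs:noise}
\leavevmode
\begin{enumerate}
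\item[(a)] $H$ is increasing and convex, and $H'\ge1/2$ wherever $H\ge\ln2$. For $u\ge0$, we have $H(z+u)\le(1+u/2)^4H(z)$.
\item[(b)] $D(s)\le2g(1-e^{-s})$ and $D(s)\le3\int_0^s\sqrt u\,e^{-u}\,du$.
\item[(c)] Every event $O$ satisfies $\E[(\E Z-Z)\one_O]\le2g(\Pr[O])$.
\end{enumerate}
\end{observation}

\paragraph{Thresholds.}
Fix $\lambda\in\mathbb R^d$. Let $\xi_1,\dots,\xi_d$ be independent $\mathrm{Exp}(1)$ variables, and put $Z_i=\rho(\xi_i)$ and $X_i=\lambda_i+Z_i$. Let $B(\lambda,\xi)$ be the basis of minimum $X$-cost, which is almost surely unique. Define
\[
\tau_i(\lambda)=\min\bigl\{z: i\in\spn\{j\ne i:X_j\le z\}\bigr\},\qquad A_i(\lambda)=H(\tau_i(\lambda)-\lambda_i).
\]
These are finite and independent of $\xi_i$. By the greedy algorithm, almost surely
\[
i\in B(\lambda,\xi)\iff X_i<\tau_i\iff \xi_i<A_i .
\]
The selection probabilities are therefore $p_i(\lambda)=\E[1-e^{-A_i}]>0$, and $p(\lambda)\in P$.

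The threshold $\tau_i$ does not depend on $\lambda_i$ and is nondecreasing in the other coordinates. It rises by at most $u$ if each coordinate rises by at most $u$. In particular,
\begin{equation}\label{eq:subst}
p_i(\lambda)\text{ is nondecreasing in }\lambda_j\text{ for every }j\ne i .
\end{equation}
For a vector $v\ge0$ and fixed $\xi$, the map $s\mapsto\tau_i(\lambda+sv)-\lambda_i-sv_i$ is Lipschitz with derivative at least $-v_i$. Composing it with the distribution function of $Z$ gives
\begin{equation}\label{eq:path}
p_i(\lambda)-p_i(\lambda+v)\le v_i\int_0^1\E\,D\bigl(A_i(\lambda+sv)\bigr)\,ds .
\end{equation}

\section{Adversarial Losses: Optimal Regret via Hazard Rates}\label{sec:adv}

\subsection{An Aging Inequality}

Order the elements by increasing $\lambda_i$, breaking ties by index. Give each element an independent $\mathrm{Exp}(1)$ clock. Let $V_i\in(0,\infty]$ be the first time at which $i$ is spanned by the elements that precede $i$ and whose clocks have rung. Put $U_i(u)=\Pr[V_i>u]$. This function depends on $\lambda$ only through the order.

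\begin{lemma}\label{lem:aging}
For all $\lambda$, $i$ and $u>0$,
\[
\Pr\bigl[\xi_i>u\mid i\in B(\lambda,\xi)\bigr]\le e^{-u}\,U_i(u).
\]
\end{lemma}
\begin{proof}
Fix $s>0$, and let $a=\lambda_i+\rho(s)$ and $a'=\lambda_i+\rho(s+u)$. The event $A_i>s$ says that $R=\{j\ne i:X_j\le a\}$ does not span $i$. The set $\{j\ne i:X_j\le a'\}$ has the same law as $R\cup R'$, where $R'$ is independent of $R$ and contains each $j\ne i$ independently with probability $1-e^{-u_j}$, for
\[
u_j=H(a'-\lambda_j)-H(a-\lambda_j).
\]
If $j$ precedes $i$, then $[a-\lambda_j,a'-\lambda_j]$ is a shift of $[\rho(s),\rho(s+u)]$ to the right. The convexity of $H$ then gives $u_j\ge u$. Hence $R'$ fails to span $i$ with probability at most $U_i(u)$.

If $R\cup R'$ does not span $i$, then neither $R$ nor $R'$ does. By independence,
\[
\Pr[A_i>s+u]\le\Pr[A_i>s]\,U_i(u).
\]
Multiply by $e^{-s-u}$ and integrate over $s>0$. The left side becomes $\Pr[u<\xi_i<A_i]$, and the right side becomes $e^{-u}U_i(u)\,p_i$.
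\end{proof}

\begin{lemma}\label{lem:count}
Let $S=\{i:x_i\le\theta\}$ for some $\theta$, and let $q=1-e^{-u}$. Then
\[
q\sum_{i\in S}U_i(u)\le\sum_{i\in S}\min\{x_i,q\}.
\]
\end{lemma}
\begin{proof}
Let $R$ contain each element independently with probability $q$. The elements of $R\cap S$ that are not spanned by their predecessors in $R$ form an independent set $I$, and $\E|I|=q\sum_{i\in S}U_i(u)$. For $S'=\{i\in S:x_i\le q\}$, we have $|I|\le r(S')+|R\cap(S\setminus S')|$. Take expectations, and use $r(S')=x(S')$ from Observation~\ref{obs:base}(a).
\end{proof}

The sensitivity of the algorithm will be measured by
\[
\sigma_i(\lambda)=\E\bigl[\sqrt{\xi_i}\mid i\in B(\lambda,\xi)\bigr]
=\frac1{p_i}\,\E\int_0^{A_i}\sqrt u\,e^{-u}\,du .
\]

\begin{lemma}\label{lem:sigma}
For every $\lambda$, we have $\sigma_i\le1$ and $\sum_i(1-p_i)\sigma_i\le2\kappa$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:aging},
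\[
\sigma_i\le\int_0^\infty e^{-u}U_i(u)\frac{du}{2\sqrt u}\le\frac{\sqrt\pi}2<1 .
\]
Let $S=\{i:x_i\le1/2\}$. Lemma~\ref{lem:count} and the inequality $e^{-u}/(1-e^{-u})\le1/u$ give
\[
\sum_{i\in S}\sigma_i\le\sum_{i\in S}\int_0^\infty\min\Bigl\{1,\frac{x_i}u\Bigr\}\frac{du}{2\sqrt u}=2\sum_{i\in S}g(x_i).
\]
Since $p(S)\le r(S)=x(S)$ and both vectors sum to $m$, the other elements contribute at most
\[
\sum_{i\notin S}(1-p_i)\le\sum_{i\notin S}(1-x_i)\le\sum_{i\notin S}g(x_i).\qedhere
\]
\end{proof}

\subsection{The Algorithm}

\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 1.} Set $\hat L_1=0$. In round $t=1,2,\dots$, let $\eta_t=1/\sqrt t$ and $\lambda_t=\eta_t\hat L_t$.
\begin{enumerate}
\item Draw two independent exponential vectors $\xi$ and $\xi'$. Play $B_t=B(\lambda_t,\xi)$, and compute $B'=B(\lambda_t,\xi')$.
\item For each $i\in B_t\setminus B'$, let $c_i$ be the larger of two fresh independent copies of $V_i$.
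\begin{itemize}
\item If $\xi_i>c_i$, set $W_i=0$.
\item Otherwise, draw fresh exponential vectors $\xi''$, conditioned on $\xi''_i\le c_i$, until $i\in B(\lambda_t,\xi'')$. If this takes $K_i$ draws, set $W_i=K_i/(1-e^{-c_i})$.
\end{itemize}
\item Set $\hl_{t,i}=\ell_{t,i}$ on $B_t\cap B'$, set $\hl_{t,i}=(1+W_i)\ell_{t,i}$ on $B_t\setminus B'$, and set $\hl_{t,i}=0$ elsewhere. Let $\hat L_{t+1}=\hat L_t+\hl_t$.
\end{enumerate}}}
\medskip

For the analysis, imagine that Step~2 is run for every $i\in B_t$, and put $W_i=0$ for $i\notin B_t$. Then $W_i$ is independent of $B'$, and either $W_i=0$ or $W_i\ge1$. In the next lemma and in Lemma~\ref{lem:stability}, we condition on the past and on $\ell_t$, and drop the index $t$.

\begin{lemma}\label{lem:est}
We have $\E W_i=1$, $\E W_i^2\le4/p_i$ and $\E\hl_i=\ell_i$. The expected total number of draws of $\xi''$ is at most $2m(1+\ln(d/m))$.
\end{lemma}
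\begin{proof}
Condition on $c_i=c$. Let $q=1-e^{-c}$ and $\pi(c)=\Pr[\xi_i\le c,\ i\in B(\lambda,\xi)]>0$. Resampling takes place with probability $\pi(c)$, and then $K_i$ is geometric with success probability $\pi(c)/q$. Therefore
\[
\E[W_i\mid c]=1,\qquad \E[W_i^2\mid c]\le\frac2{\pi(c)},
\]
and the expected number of draws for $i$ is $q$. It follows that $\E\hl_i=\ell_i\bigl(p_i+(1-p_i)\E W_i\bigr)=\ell_i$.

If the predecessors of $i$ do not span it, then $c_i=\infty$ and $\pi(c_i)=p_i$. Otherwise, $V_i$ is finite with a continuous distribution, so $1-U_i(c_i)$ is the maximum of two independent uniform variables. The reciprocal of this maximum has mean $2$. Lemma~\ref{lem:aging} gives $\pi(c_i)\ge p_i(1-U_i(c_i))$, and so $\E W_i^2\le4/p_i$.

Finally, apply Lemma~\ref{lem:count} to the whole ground set:
\[
\sum_i\E[1-e^{-c_i}]\le2\int_0^\infty e^{-u}\sum_iU_i(u)\,du\le2\int_0^1\min\Bigl\{d,\frac mq\Bigr\}dq=2m\Bigl(1+\ln\frac dm\Bigr).\qedhere
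\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
After sorting the costs, a cheapest basis consists of the $m$ positions at which the rank of a prefix increases. Binary search finds them with $O(m\log d)$ queries. Each of the at most $2m$ copies of a variable $V_i$ needs one sort and one binary search. Each draw of $\xi''$ needs $O(d)$ operations and one test of whether the cheaper elements span $i$, which takes two rank queries. Lemma~\ref{lem:est} bounds the number of draws.
\end{proof}

\subsection{The Minimax Regret}

\subsubsection{Upper Bound}

Let $G^+(\lambda)$ be the supremum of $G(p(\lambda'))$ over $\lambda'\in\lambda+[0,1]^d$.

\begin{lemma}\label{lem:stability}
In every round,
\[
\E\bigl\langle\hl,\,p(\lambda)-p(\lambda+\eta\hl)\bigr\rangle\le\eta\Bigl(2G^+(\lambda)+48\sum_i(1-p_i)\sigma_i\Bigr).
\]
\end{lemma}
\begin{proof}
Let $J=\{i:\hl_i>1\}$. Let $v\in[0,1]^d$ agree with $\hl$ outside $J$ and vanish on $J$.

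For $i\notin J$, property \eqref{eq:subst} gives $p_i(\lambda+\eta\hl)\ge p_i(\lambda+\eta v)$. Observation~\ref{obs:noise}(b) and Jensen's inequality give $\E D(A_i(\lambda'))\le2g(p_i(\lambda'))$ for every $\lambda'$. By \eqref{eq:path}, the elements outside $J$ therefore contribute at most
\[
\eta\int_0^1 2G\bigl(p(\lambda+s\eta v)\bigr)\,ds\le2\eta\,G^+(\lambda).
\]

For $i\in J$, property \eqref{eq:subst} lets us raise only the $i$-th coordinate. Doing so decreases $A_i$, so the second bound in Observation~\ref{obs:noise}(b) shows that $\E D(A_i)\le3p_i(\lambda)\sigma_i(\lambda)$ along the whole path. By \eqref{eq:path}, element $i$ contributes at most $3\eta\,\hl_i^{\,2}p_i\sigma_i$. Moreover, $i\in J$ implies that $i\notin B'$ and $\hl_i\le2W_i$. Lemma~\ref{lem:est} now gives
\[
\E\bigl[\hl_i^{\,2}\,\one_{i\in J}\bigr]\le4(1-p_i)\,\E W_i^2\le\frac{16(1-p_i)}{p_i}.
\]
Summing over $i$ completes the proof.
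\end{proof}

\begin{lemma}\label{lem:regret}
Let $\psi(\lambda)=4G^+(\lambda)+48\sum_i(1-p_i(\lambda))\sigma_i(\lambda)$. Then
\[
\Reg_T\le\E\sum_{t=1}^T\frac{\psi(\lambda_t)}{\sqrt t}.
\]
\end{lemma}
\begin{proof}
We use the standard be-the-leader argument. For $\beta\ge0$, define
\[
\Phi(L,\beta)=\E\min_B\sum_{i\in B}\bigl(L_i+\beta(Z_i-\E Z)\bigr).
\]
All bases have the same size, so for $\beta>0$ the minimizer is $B(L/\beta,\xi)$. Substituting the minimizer for $(\hat L_{t+1},\sqrt t)$ gives
\[
\Phi(\hat L_t,\sqrt t)\le\Phi(\hat L_{t+1},\sqrt t)-\bigl\langle\hl_t,p(\lambda_t+\eta_t\hl_t)\bigr\rangle .
\]
Substituting the minimizer for $(\hat L_t,\sqrt t)$, and using Observation~\ref{obs:noise}(c) and $\sqrt t-\sqrt{t-1}\le\eta_t$, gives
\[
\Phi(\hat L_t,\sqrt{t-1})\le\Phi(\hat L_t,\sqrt t)+2\eta_tG(p(\lambda_t)).
\]
Sum both inequalities over $t$. We have $\Phi(0,0)=0$, and $\Phi(\hat L_{T+1},\sqrt T)\le\hat L_{T+1}(B)$ for every basis $B$. Hence
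\[
\sum_t\bigl\langle\hl_t,p(\lambda_t)\bigr\rangle-\hat L_{T+1}(B)\le\sum_t\bigl\langle\hl_t,p(\lambda_t)-p(\lambda_t+\eta_t\hl_t)\bigr\rangle+2\sum_t\eta_tG(p(\lambda_t)).
\]
The estimates are unbiased, so the expectation of the left side is the regret against $B$. Lemma~\ref{lem:stability} bounds the right side.
\end{proof}

By Observation~\ref{obs:base}(b) and Lemma~\ref{lem:sigma},
\begin{equation}\label{eq:psi}
\psi(\lambda)\le100\kappa\qquad\text{for every }\lambda .
\end{equation}
Since $\sum_{t\le T}t^{-1/2}\le2\sqrt T$, this proves the upper bound in Theorem~\ref{thm:minimax}.

\subsubsection{Lower Bound}

Throughout this part, $T\ge d$. We use one construction for each branch of $g$. Write
\[
\kappa_0=\sum_{i:\,x_i\le1/2}g(x_i),\qquad\kappa_1=\sum_{i:\,x_i\ge1/2}g(x_i).
\]

Both constructions use the correlation gap of matroids \cite{CCPV,Yan}, which states the following. Let $z$ be a convex combination of independent sets, let $b\ge0$ be a weight vector, and let $R$ contain each $i$ independently with probability $z_i$. Then $\E\max_Bb(B\cap R)\ge(1-1/e)\langle b,z\rangle$.

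\begin{lemma}\label{lem:plant}
Let $z$ be the minimum-norm base of a matroid. Let $b_i=b(z_i)$, where $b\ge0$ is nonincreasing and vanishes above $1/2$. Let $R$ contain each $i$ independently with probability $z_i$. Then every $y$ in the base polytope satisfies
\[
\E\max_B b(B\cap R)-\sum_iy_iz_ib_i\ge\frac18\sum_iz_ib_i .
\]
\end{lemma}
\begin{proof}
By Observation~\ref{obs:base}(b), we have $\sum_iy_iz_ib_i\le\frac12\sum_iy_ib_i\le\frac12\sum_iz_ib_i$. Now apply the correlation gap, and note that $1-1/e-1/2>1/8$.
\end{proof}

\begin{lemma}\label{lem:sparse}
$\mathcal R_T(M)\ge\kappa_0\sqrt T/512$.
\end{lemma}
\begin{proof}
Let $S=\{i:x_i\le1/2\}$ and $c=1/32$. Put $\varepsilon_i=c/\sqrt{x_iT}$ on $S$, and $\varepsilon_i=0$ elsewhere. Since $x_i\ge1/d\ge1/T$, we have $\varepsilon_i\le c$. Draw $R$ with inclusion probabilities $x_i$. Given $R$, let all losses be independent Bernoulli variables, where $\ell_{t,i}$ has mean $\frac12-\varepsilon_i\one_{i\in R}$.

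Fix a learner. Let $N_i$ be the number of rounds in which it plays $i$, and let $y_i=\E N_i/T$, so that $y\in P$. Its regret, averaged over $R$, equals
\begin{equation}\label{eq:avg}
T\,\E\max_B\varepsilon(B\cap R)-\sum_{i\in S}\varepsilon_i\,\E[\one_{i\in R}N_i].
\end{equation}

For $i\in S$, let $\E^0$ and $\E^1$ denote conditioning on $i\notin R$ and on $i\in R$. Reveal $R\setminus\{i\}$ and apply the chain rule. The Kullback--Leibler divergence from the first law of the interaction to the second is then at most
\[
-\tfrac12\ln(1-4\varepsilon_i^2)\,\E^0N_i\le4\varepsilon_i^2\,\E^0N_i\le8\varepsilon_i^2Ty_i,
\]
where the last step uses $\Pr[i\notin R]\ge1/2$. Pinsker's inequality gives $\E^1N_i-\E^0N_i\le2T\varepsilon_i\sqrt{Ty_i}$. Hence
\[
\E[\one_{i\in R}N_i]=x_i\bigl(\E N_i+(1-x_i)(\E^1N_i-\E^0N_i)\bigr)\le Tx_iy_i+2Tx_i\varepsilon_i\sqrt{Ty_i}.
\]
By Lemma~\ref{lem:plant}, the quantity \eqref{eq:avg} is therefore at least
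\[
\frac c8\,\kappa_0\sqrt T-2c^2\sqrt T\sum_{i\in S}\sqrt{y_i}.
\]
Observation~\ref{obs:base}(b) gives $\sum_{i\in S}\sqrt{y_i}\le\frac12\sum_{i\in S}(\sqrt{x_i}+y_i/\sqrt{x_i})\le\kappa_0$. Since $c/8-2c^2=1/512$, some value of $R$ gives the claimed regret.
\end{proof}

\begin{lemma}\label{lem:dense}
$\mathcal R_T(M)\ge\kappa_1\sqrt T/64$.
\end{lemma}
\begin{proof}
Let all losses be independent fair bits, and put $Y_i=\sum_t(\ell_{t,i}-\frac12)$. Every learner has expected loss $mT/2$, and $\E Y([d])=0$. So the regret, averaged over the loss sequence, equals $\E\max_{\bar B}Y(\bar B)$, where $\bar B$ ranges over the bases of the dual matroid. The minimum-norm base of the dual is $z=\one-x$. Put
\[
b_i=\tfrac18\sqrt{2T\log_2(1/z_i)}\ \text{ if }z_i\le1/2,\qquad b_i=0\ \text{ otherwise.}
\]
We claim that for each $i$ there is an event $O_i$, depending on the losses of $i$ and on private coins, such that
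\begin{equation}\label{eq:event}
\Pr[O_i]=z_i\qquad\text{and}\qquad\E[Y_i\mid\one_{O_i}]=b_i(\one_{O_i}-z_i).
\end{equation}

This is trivial when $b_i=0$. Otherwise, let $k=\lfloor\log_2(1/z_i)\rfloor$, so that $1\le k\le T$ and $k\ge\frac12\log_2(1/z_i)$. Take $k$ disjoint blocks of $n=\lfloor T/k\rfloor\ge T/(2k)$ rounds each. Consider the event that the centered losses of $i$ have a positive sum in every block, with ties decided by fair coins. It has probability $2^{-k}\ge z_i$. A sum of $n$ random signs has expected absolute value at least $\sqrt{n/2}$ \cite{Szarek}. So the conditional mean of $Y_i$ on this event is at least
\[
\tfrac k2\sqrt{n/2}\ge\tfrac14\sqrt{kT}\ge b_i .
\]
Thin the event independently to probability $z_i$. Then mix it with an event of probability $z_i$ that is independent of $Y_i$, so that the conditional mean becomes exactly $b_i(1-z_i)$. Since $\E Y_i=0$, this proves \eqref{eq:event}.

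The events $O_i$ are independent. Let $R=\{i:O_i\text{ occurs}\}$. Jensen's inequality and Lemma~\ref{lem:plant}, applied to the dual, give
\[
\E\max_{\bar B}Y(\bar B)\ge\E\max_{\bar B}b(\bar B\cap R)-\max_{\bar B}\sum_{i\in\bar B}z_ib_i\ge\frac18\sum_iz_ib_i=\frac{\kappa_1\sqrt T}{64}.
\]
Some deterministic loss sequence gives at least this much regret.
\end{proof}

The two lemmas give $\kappa\sqrt T\le(\kappa_0+\kappa_1)\sqrt T\le576\,\mathcal R_T(M)$. This completes the proof of Theorem~\ref{thm:minimax}.

\subsection{Special Cases}\label{sec:special}

If the automorphisms of $M$ act transitively, then $x_i=m/d$ and $\kappa=d\,g(m/d)$. For uniform matroids, this recovers both regimes of \cite{ZLW}. For spanning trees, it gives $\kappa=\Theta(n^{3/2})$ on the complete graph and $\kappa=\Theta(\sqrt{\log n})$ on the $n$-cycle.

The parameter $\kappa$ is additive over direct sums. Consider the partition matroid that picks one element from each of $m-1$ pairs, and one from a block containing all remaining elements. For $m=\lfloor\sqrt d\rfloor$, it has $\kappa=\Theta(\sqrt d)$, whereas $\sqrt{md}=\Theta(d^{3/4})$.

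\section{Stochastic Losses}\label{sec:sto}

To prove Theorem~\ref{thm:stochastic}, we sharpen \eqref{eq:psi} when the algorithm rarely leaves $B^*$. Put
\[
\delta(\lambda)=\sum_{i\notin B^*}p_i(\lambda)=\sum_{i\in B^*}(1-p_i(\lambda)).
\]
All implied constants in this section are universal.

\begin{lemma}\label{lem:local}
If $\delta\le1/12$, then $\sigma_i=O(\sqrt{p_i})$ for every $i\notin B^*$.
\end{lemma}
\begin{proof}
Let $Q=\max_{j\in C_i}X_j$. Since $C_i$ spans $i$, we always have $\tau_i\le Q$. If $B(\lambda,\xi)=B^*$, then $\tau_i=Q$. Indeed, in that case $\{j\ne i:X_j\le z\}$ has the same span as its intersection with $B^*$, and a subset of $B^*$ spans $i$ exactly when it contains $C_i$. Thus $\Pr[\tau_i\ne Q]\le\delta$.

Let $a$ be the median of $Q$, and let $\alpha=H(a-\lambda_i)$. Then $\Pr[A_i>\alpha]\ge\frac12-\frac1{12}>\frac13$, and so
\[
p_i\ge\tfrac13(1-e^{-\alpha})\ge\tfrac16\min\{\alpha,1\}.
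\]
As $p_i\le1/12$, this forces $\alpha\le6p_i$.

Next, $\prod_{j\in C_i}\Pr[X_j\le a]=1/2$. It follows that $\sum_{j\in C_i}\Pr[X_j>a]\le\ln2$, and that $H(a-\lambda_j)\ge\ln2$ for each $j\in C_i$. By Observation~\ref{obs:noise}(a), for $u\ge0$,
\[
\Pr[Q>a+u]\le\sum_{j\in C_i}e^{-H(a-\lambda_j+u)}\le e^{-u/2}.
\]
The same observation gives $A_i\le\alpha\,(1+(Q-a)_+/2)^4$. Therefore
\[
p_i\sigma_i\le\E A_i^{3/2}\le\alpha^{3/2}\int_0^\infty(1+u)^6e^{-u}\,du=O(p_i^{3/2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:self}
There is a universal constant $C$ such that, for every $\lambda$,
\[
\psi(\lambda)\le C\Bigl(\sum_{i\notin B^*}\sqrt{p_i}+\kappa\min\{\delta,1\}\Bigr).
\]
\end{lemma}
\begin{proof}
If $\delta>1/12$, the claim follows from \eqref{eq:psi}. Assume that $\delta\le1/12$. By Lemmas~\ref{lem:sigma} and~\ref{lem:local},
\[
\sum_i(1-p_i)\sigma_i\le\delta+O\Bigl(\sum_{i\notin B^*}\sqrt{p_i}\Bigr),
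\]
and $\delta\le\kappa\delta$ because $\kappa\ge1$.

It remains to bound $G^+$. Let $y=p(\lambda')$ with $\lambda'\in\lambda+[0,1]^d$. Passing from $\lambda$ to $\lambda'$ raises $\tau_i-\lambda_i$ by at most $1$. Observation~\ref{obs:noise}(a) gives $A_i(\lambda')\le6A_i(\lambda)$, and hence $y_i\le6p_i$. In particular, $\delta'=\delta(\lambda')\le6\delta\le1/2$. By the concavity of $g$,
\[
\sum_{i\in B^*}g(y_i)\le m\,g\Bigl(1-\frac{\delta'}m\Bigr)=\delta'\sqrt{2\log_2\frac m{\delta'}}\le\sqrt2\,\kappa\delta'+\sqrt{2\delta'} .
\]
The last step uses $\log_2m\le\kappa^2$ and $\delta'\log_2(1/\delta')\le1$. Finally, both $\sqrt{\delta'}$ and $\sum_{i\notin B^*}g(y_i)$ are at most $\sum_{i\notin B^*}\sqrt{6p_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stochastic}]
By Brualdi's exchange theorem \cite{Brualdi}, for every basis $B$ there is a bijection from $B\setminus B^*$ to $B^*\setminus B$ that maps each $i$ into $C_i$. Hence $\mu(B)-\mu(B^*)\ge\sum_{i\in B\setminus B^*}\Delta_i$. Writing $p_{t,i}=p_i(\lambda_t)$ and $\delta_t=\delta(\lambda_t)$, we obtain
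\[
\Reg_T\ge\E\sum_t\sum_{i\notin B^*}\Delta_ip_{t,i}\ge\frac12\,\E\sum_t\Bigl(\sum_{i\notin B^*}\Delta_ip_{t,i}+\Delta\delta_t\Bigr).
\]
Subtract this inequality from twice the upper bound of Lemmas~\ref{lem:regret} and~\ref{lem:self}:
\[
\Reg_T\le\E\sum_{t=1}^T\Biggl[\sum_{i\notin B^*}\Bigl(2C\sqrt{\frac{p_{t,i}}t}-\frac{\Delta_ip_{t,i}}2\Bigr)+\Bigl(\frac{2C\kappa}{\sqrt t}-\frac\Delta2\Bigr)_+\Biggr].
\]
Each term of the inner sum is at most $2C^2/(t\Delta_i)$. Also, $\sum_t(a/\sqrt t-b)_+\le a^2/b$ for all $a,b>0$. Therefore
\[
\Reg_T\le2C^2\sum_{i\notin B^*}\frac{1+\ln T}{\Delta_i}+\frac{8C^2\kappa^2}\Delta .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The minimum-norm base determines the minimax semi-bandit regret of a matroid up to a universal constant. One perturbation distribution attains this regret on all matroids, together with the optimal logarithmic rate for stochastic losses. We have not tried to optimize the constants. Several questions remain.

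\begin{itemize}
\item The question of \cite{ZLW} is still open for general action sets. What replaces $\kappa$ for paths or perfect matchings, where \eqref{eq:subst} fails?
\item Theorem~\ref{thm:stochastic} assumes a unique optimal basis. Does Algorithm~1 keep its logarithmic regret when there are ties?
\item On graphs, a rank query takes $O(d)$ time, so a round takes $O(md\log d)$ time. Is the same regret possible in time nearly linear in $d$?
\end{itemize}

\appendix
\section{Missing Proofs}\label{app:proofs}

\subsection{Proof of Observation~\ref{obs:base}}

(a) By first-order optimality, $x$ minimizes $\langle x,\cdot\rangle$ over $P$. So $x$ is a convex combination of bases of minimum $x$-weight. By the greedy algorithm, each such basis meets $S=\{i:x_i\le q\}$ in exactly $r(S)$ elements.

(b) Every superlevel set of the weights $b(x_i)$ is a sublevel set of $x$. Thus the same bases have maximum weight for $b(x_i)$, which gives the first claim. For the second, let $b$ be a supergradient of $g$. Then $G(y)\le G(x)+\sum_ib(x_i)(y_i-x_i)\le\kappa$.

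(c) The map $y\mapsto\one-y$ sends $P$ onto the base polytope of the dual, and $\|\one-y\|^2=d-2m+\|y\|^2$. This identifies the minimum-norm base of the dual.

Let $S$ be the set on which $x$ is smallest. As there are no loops, $x(S)=r(S)\ge1$, and so $\min_ix_i\ge1/d$. Applying this to the dual gives $\max_ix_i\le1-1/d$. By concavity,
\[
\kappa\ge d\min\{g(1/d),\,g(1-1/d)\}=\min\{\sqrt d,\sqrt{2\log_2d}\}\ge\sqrt{\log_2d}.
\]
Finally, $\kappa\le\sum_i\sqrt{x_i}\le\sqrt{md}$ by the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Observation~\ref{obs:noise}}

(a) The function $\rho$ is increasing and concave, so its inverse $H$ is increasing and convex. We have $H'=2H^{3/2}/(1+H)$, which exceeds $1/2$ when $H=\ln2$.

Put $a=\sqrt{H(z)}$, $a'=\sqrt{H(z+u)}$ and $w=\sqrt{a'/a}\ge1$. Then
\[
u=(a'-a)\Bigl(1+\frac1{aa'}\Bigr)\ge\frac{2(a'-a)}{\sqrt{aa'}}=2\Bigl(w-\frac1w\Bigr)\ge2(w-1).
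\]
Hence $H(z+u)/H(z)=w^4\le(1+u/2)^4$.

(b) We have $D(s)\le2\sqrt s\,e^{-s}$. For $s\le\ln2$, we have $g(1-e^{-s})\ge\sqrt{se^{-s}}\ge\sqrt s\,e^{-s}$. For $s\ge\ln2$, we have $g(1-e^{-s})=e^{-s}\sqrt{2s/\ln2}\ge\sqrt s\,e^{-s}$. This proves the first bound. The second follows from $D(0)=0$ and $D'(s)\le3\sqrt s\,e^{-s}$.

(c) Note that $\E Z=-\sqrt\pi/2\in(-1,0)$. Let $q=\Pr[O]$.

Suppose that $q\le1/2$. We have $\E Z-Z\le\xi^{-1/2}\le(1-e^{-\xi})^{-1/2}$, and $1-e^{-\xi}$ is uniform on $[0,1]$. So the expectation is at most $\int_0^qu^{-1/2}\,du=2g(q)$.

Suppose that $1/2<q<1$, and put $z=1-q$. The mean of $\xi$ on an event of probability $z$ is at most $1+\ln(1/z)$. By Jensen's inequality,
\[
\E[(\E Z-Z)\one_O]=\E[(Z-\E Z)\one_{O^c}]\le z\Bigl(\sqrt{1+\ln(1/z)}+1\Bigr)\le2z\sqrt{2\log_2(1/z)}=2g(q).
\]
When $q=1$, both sides vanish. \qed

\end{document}
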